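\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Imm}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Lax pairs for the discrete Painlev\'e equations associated with the loop groups of their symmetry types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this article, we attach to the discrete Painlev\'e equations linear problems on which their whole affine Weyl group acts by gauge transformations. The prototype is the Lax pair of Noumi and Yamada \cite{NY} for the sixth Painlev\'e equation, which takes values in the loop algebra of its symmetry type $D_4^{(1)}$. Such Lax pairs are also known for the fourth and fifth Painlev\'e equations \cite{N}, and for some differential systems of higher order \cite{FS1,FS2}.

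Sakai's list \cite{S} contains twelve types whose symmetry root system is irreducible with finite part of rank at least two. The three Painlev\'e equations just mentioned account for three of them. We treat the other nine:
\[
\begin{array}{ll}
\text{elliptic:} & E_8^{(1)},\\
\text{multiplicative:} & E_8^{(1)},\ E_7^{(1)},\ E_6^{(1)},\ D_5^{(1)},\ A_4^{(1)},\\
\text{additive:} & E_8^{(1)},\ E_7^{(1)},\ E_6^{(1)}.
\end{array}
\]
For each of them we give an explicit Lax operator in the loop group or loop algebra of the same type, and we realize the extended affine Weyl group by gauge transformations. We also prove that the compatibility condition is equivalent to the discrete Painlev\'e equation, without any assumption on the shape or the degree of the deformation matrix.

Lax pairs of other kinds are known for these equations; see \cite{Bo,Y1,Y2,KNY,R} and the recent work \cite{No}. As far as we know, none of them realizes the whole symmetry by gauge transformations. The missing reflection, when it is available, comes from an integral transformation such as the middle convolution.

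Several ingredients are borrowed. Our additive gauge transformations are a special case of the dressing action of \cite{NY2}, and the additive operators are closely related to the connections of \cite{BBMY}. The multiplicative gauge transformations are the reflections of a unipotent crystal \cite{BK}; for band matrices compare \cite{KNY2}. The elliptic operators are described by Tyurin parameters as in \cite{Kr}, which here are coordinates on an elliptic zastava space \cite{FMP}. They were suggested by the construction of del Pezzo surfaces from exceptional groups in \cite{GS}. For the point configurations that we use, see \cite{KMNOY,T}.

Section 1 recalls Sakai's description of the equations. In Section 2 we present the Lax pairs and state the two theorems. The first theorem is proved in Sections 3 and 4, and the second in Section 5.

\section{The discrete Painlev\'e equations}

We recall what we need from \cite{S}. Let $S$ be a rational surface with $K_S^2=0$, and let $D$ be an anticanonical curve whose components are orthogonal to $K_S$. The orthogonal complement $Q\subset\Pic S$ of these components is an affine root lattice with null root $[D]$. Our nine cases are the following.
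\[
\begin{array}{|l|c|l|}
\hline
D & \Pic^0(D) & Q\\
\hline
\text{smooth} & \BC/\Lambda & E_8^{(1)}\\
\text{a cycle with $1,2,3,4,5$ components} & \BC^* & E_8^{(1)},E_7^{(1)},E_6^{(1)},D_5^{(1)},A_4^{(1)}\\
\text{cuspidal; two tangent or three concurrent curves} & \BC & E_8^{(1)},E_7^{(1)},E_6^{(1)}\\
\hline
\end{array}
\]
Fix a root basis $(\rr_i)_{i\in I}$ of $Q$, with Cartan matrix $A_{ij}=-\rr_i\cdot\rr_j$. Restriction to $D$ defines a homomorphism $\chi:Q\to\Pic^0(D)$. The surface $S=S_\alpha$ is determined by the \emph{root variables} $\alpha_i=\chi(\rr_i)$. We write them additively, and put $a_i=e^{\alpha_i}$ in the multiplicative case.

Let $W=\langle s_i\rangle$ be the affine Weyl group, acting by $s_i(\alpha_j)=\alpha_j-A_{ij}\alpha_i$. Let $\widetilde W=W\rtimes\Omega$ be its extension by the weight lattice, where $\Omega$ is a group of diagram automorphisms. Each $w\in\widetilde W$ gives an isomorphism $w:S_\alpha\to S_{w\alpha}$ inducing $w$ on the roots. This is the \emph{Cremona action}. A \emph{discrete Painlev\'e equation} is the evolution $\overline\xi=w(\xi)$, $\xi\in S_\alpha$, defined by a translation $w$.

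In what follows, \emph{generic} means outside a countable union of proper subvarieties. For generic $\alpha$ the map $\chi$ is injective, and $D$ is the only anticanonical curve. The surfaces $S_\alpha$ form a smooth projective family over an open subset of the parameter space. We measure degrees by a fixed relatively ample class.

\begin{lemma}\label{lem:S}
Let $\alpha$ be generic and $S=S_\alpha$.
\begin{enumerate}
\item[(1)] If $C\not\subset D$ is an irreducible curve, the degrees of the curves $w(C)$, $w\in W$, are unbounded.
\item[(2)] $S\setminus D$ is simply connected.
\item[(3)] $S$ has no automorphism other than the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two properties which can be read off from the models in Section 4. Each component of $D$ meets an exceptional curve, and $S$ can be blown down to the del Pezzo surface of degree five.

(1) If $C\cdot D=0$, then $C$ is disjoint from $D$, so $[C]$ is a nonzero element of $\ker\chi$. Hence $C\cdot D>0$. The translation by $n\rr_i$ sends $[C]$ to
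\[
[C]+n(C\cdot D)\,\rr_i+\bigl(n^2(C\cdot D)-n(C\cdot\rr_i)\bigr)[D],
\]
whose degree grows quadratically in $n$.

(2) Since $S$ is simply connected, $\pi_1(S\setminus D)$ is normally generated by small loops around the components of $D$. An exceptional curve $\CE$ meets $D$ transversally at a single point, and the corresponding loop is contractible in $\CE\setminus D\cong\BC$.

(3) An automorphism $\phi$ preserves $D$. Its action on $\Pic^0(D)$ fixes the element $\chi([D])$ of infinite order, and is therefore trivial. As $\chi$ is injective, $\phi$ acts trivially on $Q$.

Label the components of $D$ cyclically as $D_i$, $i\in\BZ/m$. They span a primitive sublattice, because there are exceptional curves dual to them. So for any exceptional curve $\CE$ the class $x=\phi(\CE)-\CE$, being orthogonal to $Q$, is an integral combination of the $D_i$. Such a combination satisfies $\sum_i i\,(x\cdot D_i)\equiv0 \bmod m$. Hence $\CE$ and $\phi(\CE)$ meet the same component. Then $x\cdot D_i=0$ for all $i$, so $x^2=0$ and $\phi(\CE)=\CE$.

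Thus $\phi$ acts trivially on $\Pic S$. It descends to an automorphism of $\BP^2$ fixing four points in general position, and is the identity.
\end{proof}

\section{Lax pairs associated with the symmetry type}

Let $\frg$ be the simple Lie algebra whose affine type is that of $Q$. Let $G$ be its adjoint group and $T\subset G$ a maximal torus. We denote by $E_i,F_i,H_i$ $(i\in I)$ the Chevalley generators of $\frg[z,z^{-1}]$, and by $\iota_i:SL_2\to G(\BC[z,z^{-1}])$ the corresponding homomorphisms. Put $x_i(c)=\exp(cE_i)$ and $y_i(c)=\exp(cF_i)$.

The parameters enter through the operator
\[
h=\delta\,z\partial_z+H,\qquad [h,E_i]=\alpha_iE_i\quad(i\in I),
\]
where $H$ lies in the Cartan subalgebra of $\frg$ and $\delta$ is the value of the null root. Let $\widehat T$ be the torus generated by $T$ and the rescalings of $z$. It multiplies the $E_i$ by independent constants.

The spaces $\frg[z,z^{-1}]$ and $\operatorname{End}(\frg)[z,z^{-1}]$ are graded by the affine root lattice. The \emph{height} of a weight is the sum of its coefficients with respect to the simple roots. We call a matrix \emph{lower triangular} if it has no component of positive height.

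A diagram of type $E$ consists of a central node $*$ and three arms with nodes $j1,\dots,jm_j$ $(j=1,2,3)$, the node $j1$ being adjacent to $*$. Here $(m_1,m_2,m_3)$ is $(2,2,2)$, $(1,3,3)$ or $(1,2,5)$ for $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$. We now define in each case a family $\CF_\alpha$ of operators $L$, stable under conjugation by $\widehat T$.

\medskip\noindent\emph{Additive case.}
Fix distinct constants $t_1,t_2,t_3$. The family consists of the $\widehat T$-conjugates of the differential operators
\begin{equation}\label{eq:Ladd}
L=h-\mu E_*+\sum_{j=1}^3\Bigl((\lambda-t_j)E_{j1}+[E_{j1},E_*]+\sum_{k=2}^{m_j}E_{jk}\Bigr).
\end{equation}

\medskip\noindent\emph{Multiplicative case.}
The family consists of the $q$-difference operators $L=X(z)e^h$, with $q=e^\delta$. For type $E$ we take
\begin{equation}\label{eq:XE}
X=x_*(c_1)\,U_1\,x_*(c_2)\,U_2\,x_*(c_3)\,U_3,\qquad U_j=x_{j1}(e_{j1})\cdots x_{jm_j}(e_{jm_j}).
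\end{equation}
For $D_5^{(1)}$, with the nodes $0,1$ attached to $2$ and the nodes $4,5$ attached to $3$, we take
\begin{equation}\label{eq:XD}
X=x_2(c_1)x_0(e_0)\,x_3(d_1)x_4(e_4)\,x_2(c_2)x_1(e_1)\,x_3(d_2)x_5(e_5).
\end{equation}
For $A_4^{(1)}$ we use $5\times5$ matrices, with $E_i=E_{i,i+1}$ $(1\le i\le4)$ and $E_0=zE_{5,1}$. We take
\begin{equation}\label{eq:XA}
X=1+\sum_{i\in\BZ/5}\bigl(b_iE_i+c_iE_iE_{i+1}\bigr),\qquad \operatorname{rank}X(z_0)=3\ \text{ for some } z_0\ne0,
\end{equation}
regarded as an element of $PGL_5(\BC(z))$. In all three formulas the coefficients are nonzero.

\medskip\noindent\emph{Elliptic case.}
Let $\Lambda=\BZ+\BZ\tau$ with $\Imm\tau>0$. A meromorphic function $f$ on $\BC$ has \emph{multiplier} $\beta$ if $f(u+1)=f(u)$ and $f(u+\tau)=e^{2\pi i\beta}f(u)$. For $\beta\notin\Lambda$ such a function is determined by its principal parts modulo $\Lambda$, and these can be prescribed freely. The basic example is
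\[
\Phi_\beta(u)=\frac{\theta'(0)\,\theta(u-\beta)}{\theta(u)\,\theta(-\beta)},
\]
where $\theta$ is the odd Jacobi theta function.

Choose functions $f_i$ $(i\in I)$ with multipliers $\alpha_i$. Modulo $\Lambda$, we require $f_i$ to have one simple pole for $i\neq *$ and two simple poles for $i=*$, all these poles being distinct. Let $u_i$ be the sum of the poles of $f_i$. We include the $u_i$ among the parameters $\alpha$, and let $W$ act on them by $s_i(u_j)=u_j+\delta_{ij}\alpha_i$.

Put $\eta=\Imm u/\Imm\tau$. Choose smooth $\Lambda$-periodic functions $\rho_i$ with disjoint supports, with $\rho_i=1$ near the poles of $f_i$. The Lax operator is
\begin{equation}\label{eq:Lell}
L=\partial_{\bar u}-\frac{\pi}{\Imm\tau}\,h+\sum_{i\in I}\varphi_i(u)E_i,\qquad
\varphi_i=e^{-2\pi i\eta\alpha_i}f_i\,\partial_{\bar u}\rho_i .
\end{equation}
Its coefficients are smooth functions on $\BC/\Lambda$. The torus $\widehat T$ acts by rescaling the $f_i$.

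\medskip
In each case we consider the linear system
\begin{equation}\label{eq:Lax}
L\Psi=0\quad(\text{$L\Psi=\Psi$ in the multiplicative case}),\qquad \overline\Psi=B\Psi,
\end{equation}
where $\overline\Psi$ is to satisfy the first equation for a second operator $\overline L$. The compatibility condition is
\begin{equation}\label{eq:CC}
\overline L\,B=B\,L .
\end{equation}
Here $B$ is an arbitrary element of $G(\BC[z,z^{-1}])$. In the elliptic case the coefficients of the Laurent polynomial $B$ are smooth functions on $\BC/\Lambda$. If \eqref{eq:CC} holds, we call $B$ a \emph{gauge transformation} from $L$ to $\overline L$.

In the elliptic case we shall always use an equivalent meromorphic form. The substitution $\Psi\mapsto\prod_ix_i(\rho_if_i)\,e^{2\pi i\eta h}\Psi$ turns $L$ into $\partial_{\bar u}$ away from the poles. It turns gauge transformations into meromorphic functions $B(u)$ satisfying
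\begin{equation}\label{eq:mero}
\begin{gathered}
B(u+1)=B(u),\qquad B(u+\tau)=e^{2\pi i\overline h}B(u)e^{-2\pi ih},\\
\overline V^{-1}BV\ \text{is holomorphic near every point } v\in\BC,
\end{gathered}
\end{equation}
and conversely. Here $V=x_i(f_i)$ if $v$ is a pole of $f_i$, and $V=1$ if $v$ is not a pole; $\overline V$ is defined in the same way from $\overline L$. In particular the choice of the $\rho_i$ is immaterial.

\begin{theorem}\label{thm:A}
In each of the nine cases, let $\alpha$ be generic.
\begin{enumerate}
\item[(1)] The quotient $\CF_\alpha/\widehat T$ is birational to the Sakai surface $S_\alpha$. We denote by $\xi(L)\in S_\alpha$ the point defined by $L$.
\item[(2)] For every $w\in\widetilde W$ and generic $L\in\CF_\alpha$, there is a gauge transformation $G_w$ from $L$ to an operator $w(L)\in\CF_{w\alpha}$ with $\xi(w(L))=w(\xi(L))$. For $w\in W$ the matrices $G_w^{\pm1}$ are lower triangular.
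\end{enumerate}
\end{theorem}

After discarding a proper closed subset of $\CF_\alpha$, we regard $\CF_\alpha/\widehat T$ as an open subset of $S_\alpha\setminus D$.

\begin{theorem}\label{thm:B}
Let $\alpha$ and $L\in\CF_\alpha$ be generic, and let $w\in\widetilde W$ and $\overline L\in\CF_{w\alpha}$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] After a rescaling of $z$ in $\overline L$, the compatibility condition \eqref{eq:CC} holds for some $B$.
\item[(b)] $\xi(\overline L)=w(\xi(L))$.
\end{enumerate}
Moreover, if $w\in W$, every lower triangular solution $B$ of \eqref{eq:CC} lies in $T\,G_w$.
\end{theorem}

When $w$ is a translation, (b) is the discrete Painlev\'e equation, so \eqref{eq:Lax} with $B=G_w$ is a Lax pair for it. For $w=1$ the theorem says that the dependent variables cannot be removed from $L$ by a gauge transformation.

\begin{remark}
Formula \eqref{eq:Ladd} also makes sense for four arms of length one. If one of the four points $t_j$ is sent to infinity, it becomes the operator $z\partial_z+M$ of \cite{NY}, with $(\lambda,\mu)=(q,p)$ in the notation of that paper.
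\end{remark}

\section{Gauge transformations}

We first construct the matrices $G_i=G_{s_i}$.

\begin{proposition}\label{prop:G}
For generic $L\in\CF_\alpha$, the following matrix $G_i$ is a gauge transformation from $L$ to an operator $s_i(L)\in\CF_{s_i\alpha}$.
\begin{enumerate}
\item[(1)] Additive case. $G_i=y_i(\alpha_i/\varphi_i)$, where $\varphi_i$ is the coefficient of $E_i$ in $L$. For \eqref{eq:Ladd} we have
\[
s_*:\ \lambda\mapsto\lambda+\frac{\alpha_*}{\mu},\qquad s_{j1}:\ \mu\mapsto\mu-\frac{\alpha_{j1}}{\lambda-t_j},
\]
and $\lambda,\mu$ are otherwise unchanged.

\item[(2)] Multiplicative case, types $E$ and $D$. Let $x_i(p_1),\dots,x_i(p_n)$ be the factors of $X$ with index $i$, from left to right, and put
\[
g=\frac{a_i-1}{p_1+\dots+p_n},\qquad \omega_k=1+g(p_1+\dots+p_k)\quad(0\le k\le n).
\]
Then $G_i=y_i(g)$. The coefficient $p_k$ is divided by $\omega_{k-1}\omega_k$. The coefficient of a factor $x_j$ with $j$ adjacent to $i$ is multiplied by $\omega_k$, where $k$ is the number of factors $x_i$ to its left. The other coefficients are unchanged.

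\item[(3)] Multiplicative case, type $A$. $G_i=y_i(g)$ with $g=(a_i-1)/b_i$.

\item[(4)] Elliptic case. $G_i=\iota_i\begin{pmatrix}1/f_i&0\\-1&f_i\end{pmatrix}$. The new functions are $f_i'=-1/f_i$, and $f_j'=f_j$ if $A_{ij}=0$. If $j$ is adjacent to $i$, then $f_j'$ is the function with multiplier $\alpha_i+\alpha_j$ whose poles are those of $f_j$ and whose principal parts there are those of $f_if_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Conjugation by $G_i$ sends $h+\varphi_iE_i$ to $h-\alpha_iH_i+\varphi_iE_i$, and it fixes $E_j$ for $j\ne i$. The remaining terms are governed by
\[
[F_{j1},[E_{j1},E_*]]=E_*,\qquad [F_*,[E_{j1},E_*]]=-E_{j1}.
\]

(2) Put $R_k=\iota_i\begin{pmatrix}1/\omega_k&0\\ g&\omega_k\end{pmatrix}$, so that $R_0=G_i$. Then
\[
R_{k-1}\,x_i(p_k)=x_i\Bigl(\frac{p_k}{\omega_{k-1}\omega_k}\Bigr)R_k,\qquad
R_k\,x_j(c)=x_j\bigl(c\,\omega_k^{-A_{ij}}\bigr)R_k\quad(j\ne i).
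\]
Hence $G_iX=X'R_n$, where $X'$ has the stated coefficients. Since $\omega_n=a_i$, we have $R_n=a_i^{-H_i}y_i(g/a_i)$, and therefore $R_ne^hG_i^{-1}=e^{h-\alpha_iH_i}$.

(3) We have $G_iLG_i^{-1}=X'e^{h-\alpha_iH_i}$ with
\begin{equation}\label{eq:XA2}
X'=y_i(g)\,X\,y_i(-g/a_i)\,a_i^{H_i}.
\end{equation}
Regard $X$ as an infinite periodic matrix with three nonzero diagonals. The operations in \eqref{eq:XA2} add a multiple of row $i$ to row $i+1$, add a multiple of column $i+1$ to column $i$, and rescale these two columns. By the choice of $g$, the block in rows and columns $i,i+1$ is again upper unitriangular. So $X'$ has the form \eqref{eq:XA}, and the rank at $z_0$ is unchanged.

(4) With $\dot s=\iota_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ we have
\[
G_i=x_i(f_i')\,\dot s\,x_i(-f_i).
\]
This gives the first line of \eqref{eq:mero}, as well as the holomorphy condition at the poles and the zeros of $f_i$. Near a pole of $f_j$, $j\ne i$, the matrix $G_i$ is holomorphic and $G_ix_j(f_j)=x_j(f_jf_i^{-A_{ij}})G_i$. So the condition there is that $f_jf_i^{-A_{ij}}-f_j'$ be holomorphic, which is the definition of $f_j'$. Finally, the sum of the zeros of $f_i$ is $u_i+\alpha_i$.
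\end{proof}

The matrices $G_i^{\pm1}$ are lower triangular. For $w\in W$ we choose an expression of $w$ in the $s_i$, and define $G_w$ and $w(L)$ by composition.

\section{Discrete symmetry of the Lax operators}

We now identify the transformations of Proposition \ref{prop:G} with the Cremona action.

\medskip\noindent\emph{Type $E$.}
The seven cases of type $E$ have a common description. In the next lemma, the image of a point is expressed by means of the transformed parameters.

\begin{lemma}\label{lem:P2}
There are a birational map $Y=(Y_1:Y_2:Y_3)$ from $\CF_\alpha/\widehat T$ to $\BP^2$ and parametrized curves $\gamma_j(\beta)$ $(j=1,2,3)$ in $\BP^2$ with the following properties.
\begin{enumerate}
\item[(i)] The $\gamma_j$ are three concurrent lines in the additive case, the sides of a triangle in the multiplicative case, and one smooth cubic in the elliptic case. The point $\gamma_j(0)$ is the $j$th coordinate vertex. Three points $\gamma_j(\beta_j)$ are collinear if and only if $\alpha_*+\beta_1+\beta_2+\beta_3=0$ in $\BC$, $\BC/2\pi i\BZ$ or $\BC/\Lambda$ respectively.
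\item[(ii)] $s_*$ acts by $Y_j\mapsto1/Y_j$, and sends $\gamma_j(\beta)$ to $\gamma_j(\beta+\alpha_*)$.
\item[(iii)] $s_{j1}$ is projective linear. It sends $\gamma_j(\beta)$ to $\gamma_j(\beta-\alpha_{j1})$, and $\gamma_l(\beta)$ to $\gamma_l(\beta)$ for $l\ne j$.
\item[(iv)] For $k\ge2$, $s_{jk}$ changes neither $Y$ nor the $\gamma_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Additive case.} Put $Y_j=\mu+\alpha_*/(\lambda-t_j)$. The ratio $(Y_1-Y_2)/(Y_1-Y_3)$ determines $\lambda$, and then $Y_1/(Y_1-Y_2)$ determines $\mu$. Proposition \ref{prop:G} gives
\[
s_*:\ Y_l\mapsto\frac{\mu^2}{Y_l},\qquad s_{j1}:\ Y_l\mapsto Y_l+\frac{\alpha_{j1}}{\alpha_*}(Y_l-Y_j).
\]
Let $\gamma_j(\beta)$ have $j$th coordinate $\alpha_*+\beta$ and the other two coordinates $\beta$. Then (ii)--(iv) follow by substitution. The determinant of the three points $\gamma_j(\beta_j)$ is $\alpha_*^2(\alpha_*+\beta_1+\beta_2+\beta_3)$.

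\emph{Multiplicative case.} The quotient by $\widehat T$ has coordinates $(c_1:c_2:c_3)$. In these coordinates put
\[
\gamma_1(\beta)=(e^\beta:-1:0),\qquad \gamma_2(\beta)=(0:e^\beta:-1),\qquad \gamma_3(\beta)=(-1:0:a_*e^\beta),
\]
and define
\[
Y_1=a_*c_1+c_2+c_3,\qquad Y_2=a_*c_1+a_*c_2+c_3,\qquad Y_3=a_*(c_1+c_2+c_3).
\]
By Proposition \ref{prop:G}, the images of $(c_1:c_2:c_3)$ under $s_{11}$, $s_{21}$ and $s_*$ are
\[
(c_1:a_{11}c_2:a_{11}c_3),\qquad (c_1:c_2:a_{21}c_3),\qquad (a_*c_1Y_2:c_2Y_3:c_3Y_1),
\]
and the other reflections fix it. For $i=*$ we have $Y=(\omega_1:\omega_2:\omega_3)$. The identity $gc_k/(\omega_{k-1}\omega_k)=1/\omega_{k-1}-1/\omega_k$ shows that $s_*$ replaces $g$ by $-g$ and $\omega_k$ by $1/\omega_k$. The assertions on the $\gamma_j$ follow by substitution, and the determinant in (i) is $a_*e^{\beta_1+\beta_2+\beta_3}-1$.

\emph{Elliptic case.} Put $Y_j=f_*(u_{j1})$ and
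\[
\gamma(v)=\bigl(\Phi_{\alpha_*}(u_{11}-v):\Phi_{\alpha_*}(u_{21}-v):\Phi_{\alpha_*}(u_{31}-v)\bigr),\qquad \gamma_j(\beta)=\gamma(u_{j1}+\beta).
\]
The coordinates of $\gamma$ form a basis of sections of a line bundle of degree three, whose divisors have sum $u_{11}+u_{21}+u_{31}-\alpha_*$. This proves (i).

Modulo $\widehat T$, the operator is determined by $f_*$ up to a factor. Write $f_*=c'\Phi_{\alpha_*}(u-v')+c''\Phi_{\alpha_*}(u-v'')$ with $v'+v''=u_*$. Then $Y$ lies on the chord through $\gamma(v')$ and $\gamma(v'')$, at a position determined by $c':c''$. These chords form the pencil of lines through a fixed point of the cubic. Hence $Y$ is birational.

The reflection $s_*$ replaces $f_*$ by $-1/f_*$, and $\Phi_{\alpha_*}(u)\Phi_{-\alpha_*}(u-\alpha_*)$ is constant. This proves (ii).

The reflection $s_{j1}$ replaces $f_*$ by $f_*'=f_{j1}f_*-Y_j\,\kappa$. Here $\kappa$ is the multiple of $\Phi_{\alpha_*+\alpha_{j1}}(u-u_{j1})$ with the same residue as $f_{j1}$. The new pole $u_{j1}+\alpha_{j1}$ is the zero of $f_{j1}$, so
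\[
Y_j'=-\kappa(u_{j1}+\alpha_{j1})\,Y_j,\qquad Y_l'=f_{j1}(u_{l1})\,Y_l-\kappa(u_{l1})\,Y_j\quad(l\ne j).
\]
This is an invertible linear map. Applied to $\Phi_{\alpha_*}(u-v)$ in place of $f_*$, the same formula gives $f_{j1}(v)\Phi_{\alpha_*+\alpha_{j1}}(u-v)$. So $\gamma(v)$ is sent to $\gamma(v)$, which proves (iii). For (iv), note that $s_{jk}$ with $k\ge2$ changes neither $f_*$ nor the $u_{l1}$.
\end{proof}

Let $Z$ be the blow-up of $\BP^2$ at the points
\[
P_{jk}=\gamma_j(\alpha_{j1}+\dots+\alpha_{j,k-1})\qquad(1\le k\le m_j+1).
\]
Let $\CH$ be the class of a line and $\CE_{jk}$ the exceptional classes. By Lemma \ref{lem:P2}, $s_{jk}$ exchanges $P_{jk}$ and $P_{j,k+1}$ and respects the other points. Likewise $s_*$ is the quadratic transformation centred at $P_{11},P_{21},P_{31}$, and respects the other points. So each $s_i$ lifts to an isomorphism of the blow-ups, inducing the reflection in
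\[
\rr_*=\CH-\CE_{11}-\CE_{21}-\CE_{31},\qquad \rr_{jk}=\CE_{jk}-\CE_{j,k+1}.
\]
By (i), these classes restrict on the cubic to $-\alpha_*$ and $-\alpha_{jk}$. The common sign is absorbed in the identification of $\Pic^0(D)$.

The classes $\ell_j=\CH-\sum_k\CE_{jk}$ are orthogonal to all the $\rr_i$. We obtain a surface $S$ as follows.
\begin{itemize}
\item For $E_6^{(1)}$ we put $S=Z$.
\item For $E_7^{(1)}$ we contract the $(-1)$-curve $\ell_1$.
\item For $E_8^{(1)}$ we contract $\ell_1$, and then the $(-1)$-curve of class $\ell_1+\ell_2$. The latter is a conic in the elliptic case, and the image of the second line in the other cases.
\end{itemize}
The contracted classes are $W$-invariant, so the $s_i$ descend to $S$. We have $K_S^2=0$, and the image $D$ of the cubic has the shape listed in Section 1.

The null root of the $\rr_i$ is $\ell_1+\ell_2+\ell_3$, $2\ell_1+\ell_2+\ell_3$ or $3\ell_1+2\ell_2+\ell_3$ respectively, and this is the pull-back of $-K_S$. The $\rr_i$ lie in $Q$ and have the Cartan matrix of its type, so they form a root basis. Thus $S=S_\alpha$, and the $s_i$ are the Cremona action.

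\medskip\noindent\emph{Type $D_5^{(1)}$.}
The quotient by $\widehat T$ has coordinates $\lambda=c_2/c_1$ and $\mu=d_2/d_1$. The reflections $s_1,s_5$ fix them, and
\begin{gather*}
s_0:(\lambda,\mu)\mapsto(a_0\lambda,\mu),\qquad s_4:(\lambda,\mu)\mapsto(\lambda,a_4\mu),\\
s_2:(\lambda,\mu)\mapsto\Bigl(\frac{\lambda}{a_2},\ \mu\,\frac{a_2(1+\lambda)}{a_2+\lambda}\Bigr),\qquad
s_3:(\lambda,\mu)\mapsto\Bigl(\lambda\,\frac{a_3+\mu}{1+\mu},\ \frac{\mu}{a_3}\Bigr).
\end{gather*}
Blow up $\BP^1\times\BP^1$ at the points $P_1,\dots,P_8$ given in this order by
\begin{gather*}
(-1,\infty),\quad(-1/a_0,\infty),\quad(-a_2,0),\quad(-a_1a_2,0),\\
(0,-1),\quad(0,-1/a_4),\quad(\infty,-a_3),\quad(\infty,-a_3a_5).
\end{gather*}
The reflections $s_0,s_1,s_4,s_5$ exchange the pairs $P_1P_2$, $P_3P_4$, $P_5P_6$, $P_7P_8$. The maps $s_2$ and $s_3$ are the elementary transformations centred at $P_1,P_3$ and at $P_5,P_7$. In each case the other points are respected. This is the Cremona action on the surface with root variables $a_i$ whose anticanonical curve is the square $\lambda,\mu\in\{0,\infty\}$.

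\medskip\noindent\emph{Type $A_4^{(1)}$.}
A basis of $\ker X(z_0)$ defines vectors $\psi_n\in\BC^2$ with
\[
\psi_n+b_n\psi_{n+1}+c_n\psi_{n+2}=0,\qquad \psi_{n+5}=z_0\psi_n .
\]
These vectors determine $X$, and $\widehat T$ rescales them and $z_0$. So the five points $p_n=[\psi_n]\in\BP^1$ identify $\CF_\alpha/\widehat T$ birationally with $\overline M_{0,5}$, the del Pezzo surface of degree five.

By \eqref{eq:XA2}, $s_i$ moves only $p_{i+1}$. It replaces $b_i\psi_{i+1}=-\psi_i-c_i\psi_{i+2}$ by a multiple of $-a_i^{-1}\psi_i-c_i\psi_{i+2}$. In a coordinate with $p_i=\infty$ and $p_{i+2}=0$, this is $p_{i+1}\mapsto p_{i+1}/a_i$.

The curves $D_j=\{p_{j+3}=p_{j+4}\}$ form an anticanonical pentagon. The function
\[
r_j=\frac{(p_{j+1}-p_{j+2})(p_{j+3}-p_j)}{(p_{j+3}-p_{j+2})(p_{j+1}-p_j)}
\]
is a coordinate on $D_j$, and the $(-1)$-curve $C_j=\{p_j=p_{j+2}\}$ meets $D_j$ at $r_j=1$. Blow up the five points $r_j=a_j$ of $D_j$, and let $\CE_j$ be the exceptional curves. The result is a Sakai surface with root basis $\rr_j=C_j-\CE_j$ and root variables $a_j^{-1}$. The inversion is again a matter of convention.

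Consider the conic bundle on $\overline M_{0,5}$ which forgets $p_{i+1}$, and contract $C_i$. The sections $p_{i+1}=p_i$ and $p_{i+1}=p_{i+2}$ meet different components of each remaining singular fibre. Therefore the scaling $s_i$ is an automorphism of the contracted surface. It multiplies the coordinate $r_j$ on $D_j$ by $a_i^{-1}$ for $j=i$, by $a_i$ for $j=i\pm1$, and by $1$ otherwise. Hence it lifts to an isomorphism of the Sakai surfaces which exchanges $C_i$ and $\CE_i$. This is the reflection in $\rr_i$.

\medskip\noindent\emph{Diagram automorphisms.}
Let $\pi\in\Omega$. There is an element of $G(\BC[z,z^{-1}])$ which normalizes $\widehat T$, permutes the parameters by $\pi$, and sends each $E_i$ to a multiple of $E_{\pi(i)}$. So it suffices to find a gauge transformation which brings $L$ back to its normal form with the indices permuted. We must also check that the induced map is an isomorphism $S_\alpha\to S_{\pi\alpha}$. By Lemma \ref{lem:S}(3), it is then the Cremona action of $\pi$. The group $\Omega$ is trivial for $E_8^{(1)}$ and cyclic in the other cases.

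In the additive case, $\pi$ permutes the $t_j$. Let $\kappa_j$ be the coefficient of $[E_{j1},E_*]$ in $L$. Conjugation by $x_*(c)$ and by $\widehat T$ acts on the three ratios $\kappa_j/\varphi_{j1}$ by an arbitrary common affine transformation. It can therefore restore the form \eqref{eq:Ladd}. It does not change the point $Y$, where $Y_j=\alpha_*\kappa_j/\varphi_{j1}-\varphi_*$. Thus $\pi$ simply permutes the $Y_j$.

In the multiplicative case of type $A_4^{(1)}$, $\pi$ relabels the $p_n$ cyclically. For the other types, note that $X_1X_2e^h$ is gauge equivalent to $X_2(e^hX_1e^{-h})e^h$. For $E_6^{(1)}$ and $D_5^{(1)}$ we take $X_1=x_*(c_1)U_1$ and $X_1=x_2(c_1)x_0(e_0)$. This gives
\[
(c_1:c_2:c_3)\mapsto(c_2:c_3:a_*c_1),\qquad (\lambda,\mu)\mapsto(\mu,\ a_2/\lambda).
\]
These maps permute the centres of the blow-up as required.

For $E_7^{(1)}$, write $1$ for the node $11$. We use the relation
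\[
x_i(a)x_j(b)x_i(c)=x_j\Bigl(\frac{bc}{a+c}\Bigr)x_i(a+c)\,x_j\Bigl(\frac{ab}{a+c}\Bigr)\qquad(A_{ij}=-1).
\]
Apply it to the first three factors $x_*x_1x_*$, and move the new first factor $x_1$ to the end. Since $x_1$ commutes with $U_2$ and $U_3$, we obtain a product of the shape $x_*U_2\,x_1x_*x_1\,U_3$. Apply the relation again, and move $x_*U_2$ to the end. The result is \eqref{eq:XE} with the two long arms exchanged, and
\[
(c_1:c_2:c_3)\mapsto\bigl(a_1c_2c_3:c_1c_3:a_*(c_1+c_2)(c_1+a_1c_2)\bigr).
\]
This quadratic transformation and its inverse are both centred at $P_{11}$, $P_{12}$ and $(0:0:1)$. It exchanges $\ell_1$ with the exceptional curve over $(0:0:1)$, and $\gamma_2(\beta)$ with $\gamma_3(\beta)$. So it is an isomorphism of the surfaces $S$. This completes the proof of Theorem \ref{thm:A}. \qed

\section{The compatibility condition}

It remains to prove Theorem \ref{thm:B}. Throughout this section $\alpha$ is generic.

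\begin{lemma}\label{lem:low}
A gauge transformation $g$ between two operators of $\CF_\alpha$ has the form $g=nt$, where $t\in T$ is constant and $n-1$ has only components of positive height.
\end{lemma}

\begin{proof}
Let $g_\nu\neq0$ be a component of $g$ of the lowest height, with weight $\nu$. Compare the lowest terms in \eqref{eq:CC}. In the additive case this gives $\nu(\alpha)=0$, and in the multiplicative case $e^{\nu(\alpha)}=1$. In the elliptic case, \eqref{eq:mero} shows that $g_\nu$ is an entire function with multiplier $\nu(\alpha)$. In each case $\nu=0$ by genericity, and $g_0$ is constant.

The same holds for $g^{-1}$, so $g_0$ is invertible. It is a limit of $\widehat T$-conjugates of $g$, so it lies in $G$. It commutes with $T$, so it lies in $T$.
\end{proof}

For a fixed $N$, consider the triples $(L,L',g)$ in which $g$ is a gauge transformation from $L$ to $L'$ with no component of height greater than $N$. As $\alpha$ varies, they form one constructible family. This is also true in the elliptic case. There the components of $g$ are rational sections of line bundles on $\BC/\Lambda$, with poles of order at most four at the poles of the $f_i$ and $f_i'$, and \eqref{eq:mero} is an algebraic condition on them.

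We call an operator, or its point in $S_\alpha$, \emph{regular} if every product of the $s_i$ can be applied to it. Generic points are regular. We call two points \emph{equivalent} if they come from gauge equivalent operators of $\CF_\alpha$. This is an equivalence relation, because operators over the same point are $\widehat T$-conjugate.

\begin{lemma}\label{lem:count}
An equivalence class contains at most countably many regular points.
\end{lemma}

\begin{proof}
Suppose not, and fix a regular operator $L_0$ in the class. By constructibility, there is an irreducible curve $C$ of pairs $(L,g)$ with $L_0g=gL$, such that $C$ contains a regular $L$ and $\xi(L)$ is not constant on $C$. Let $N$ bound the heights of $g^{\pm1}$ on $C$. For $w\in W$, the matrix
\[
g_w=G_w(L_0)\,g\,G_w(L)^{-1}
\]
is a gauge transformation from $w(L)$ to $w(L_0)$. Write $g_w=n_wt_w$ as in Lemma \ref{lem:low}. We claim that the entries of $n_w$ are rational functions on $C$ whose degrees are bounded independently of $w$. In the elliptic case this refers to their values at a fixed generic $u$.

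Let $M=\frg[z,z^{-1}]$, and let $M_{\le k}$ be the part of height at most $k$. Lower triangular matrices preserve $M_{\le k}$, so
\[
n_wM_{\le k}=G_w(L_0)\,g\,M_{\le k}.
\]
The subspace $gM_{\le k}$ lies between $M_{\le k-N}$ and $M_{\le k+N}$. It thus defines a map from $C$ to a Grassmannian of the finite-dimensional space $M_{\le k+N}/M_{\le k-N}$. The matrix $G_w(L_0)$ acts linearly on this space and is constant on $C$. Hence the map defined by $n_wM_{\le k}$ has a Pl\"ucker degree independent of $w$.

For $e\in M$ of height $k$, the vector $n_we$ is the only element of $n_wM_{\le k}$ in $e+M_{>k}$. Its coordinates are therefore ratios of Pl\"ucker coordinates. Finitely many $k$ suffice, and the claim follows.

Now consider $t_w\,w(L)\,t_w^{-1}=n_w^{-1}w(L_0)n_w$, whose point is $w(\xi(L))$. In the additive and multiplicative cases, its components of height at most two have bounded degree on $C$. The coordinates of Section 4 are rational functions of bounded degree in these components. Indeed, for \eqref{eq:XE} and \eqref{eq:XD} the terms of $\log X$ of height at most two give the partial sums of the $c_k$ and $d_k$. For \eqref{eq:XA} they give the $b_i$ and $c_i$.

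In the elliptic case, let $f_i$ and $f_i^0$ be the functions of $t_w\,w(L)\,t_w^{-1}$ and $w(L_0)$. By \eqref{eq:mero}, the part of $n_w$ of height one is $\sum_i(f_i^0-f_i)\operatorname{ad}E_i$. So the value of $f_*$ at a fixed generic $u$ has bounded degree on $C$. The function $f_*$ is a quotient of two theta functions of order two, taken from spaces which do not vary along $C$. Five of its values therefore determine it by linear equations, and $Y$ again has bounded degree on $C$.

In all cases the transforms $w(\xi(C))$ have bounded degree. This contradicts Lemma \ref{lem:S}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If (b) holds, then $\overline L$ is $\widehat T$-conjugate to $w(L)$, which gives (a). If $w\in W$ and $B$ is a lower triangular solution, then $BG_w^{-1}$ is lower triangular, and so it lies in $T$ by Lemma \ref{lem:low}.

To prove that (a) implies (b), we replace $L$ by $w(L)$ and assume that $w=1$. Fix $N$. Let $\Sigma_\alpha\subset S_\alpha\times S_\alpha$ be the closure of the set of pairs $(\xi(L),\xi(L'))$ joined by a gauge transformation with no component of height greater than $N$. There are countably many $N$, and $\xi(L)$ is generic. So it is enough to show that an irreducible component $R$ of $\Sigma_\alpha$ which dominates the first factor is the diagonal.

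If the generic fibre of $R$ over the second factor had positive dimension, it would give uncountably many equivalent regular points. Lemma \ref{lem:count} excludes this. Hence $R$ is a surface, generically finite over both factors.

Multiplication by lower triangular matrices does not increase heights. Therefore $R_w=(w\times w)(R)$ is a component of $\Sigma_{w\alpha}$ for every $w\in W$. The $\Sigma_{w\alpha}$ come from a single constructible family, so the surfaces $R_w$ have bounded degree.

Let $C\subset S_\alpha$ be a branch curve of one of the projections of $R$, that is, a curve over which the normalization of $S_\alpha$ in $\BC(R)$ is ramified. Then $w(C)$ is a branch curve for $R_w$, and so it has bounded degree. By Lemma \ref{lem:S}(1), $C\subset D$. By purity of the branch locus, the normalization is \'etale over $S_\alpha\setminus D$. By Lemma \ref{lem:S}(2), both projections have degree one. Thus $R$ is the graph of a birational self-map $\phi$ of $S_\alpha$.

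The same argument on degrees shows that every curve contracted by $\phi$ or $\phi^{-1}$ lies in $D$, and so is orthogonal to $K_S$. If $\phi$ were not an automorphism, its minimal resolution would carry a $(-1)$-curve contracted by exactly one of the two projections. The image of this curve under the other projection would be a curve $C$ contracted by $\phi$ or $\phi^{-1}$ with $K_S\cdot C<0$. Hence $\phi$ is an automorphism, and $\phi=1$ by Lemma \ref{lem:S}(3).
\end{proof}

\bigskip
Together with \cite{NY} and \cite{N}, Theorem \ref{thm:A} provides a Lax pair of the symmetry type for every Sakai surface type whose symmetry root system is irreducible with finite part of rank at least two. We have not considered the ten remaining types, whose symmetry is reducible or of smaller rank. Our statements concern generic parameters and generic points. It would be interesting to extend them to resonant parameters, and to describe the monodromy data of the operators \eqref{eq:XE} and \eqref{eq:Lell}.

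\end{document}
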